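# Primitive idempotents for Frobenius kernels of arbitrary type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seligman and Yoshii decomposed $1$ into explicit orthogonal primitive idempotents in the hyperalgebra of the $r$-th Frobenius kernel of $\mathrm{SL}_2$. We give such a decomposition for every simply connected semisimple group, every prime $p$ and every $r$, and identify the projective module generated by each idempotent. We also obtain full systems of matrix units and generators of the Jacobson radical. For $\mathrm{SL}_3$, the index sets and all coefficients entering the formulas are given in closed form.

## 1. Introduction

Let $G$ be a simply connected semisimple group over an algebraically closed field $k$ of characteristic $p>0$. Let $\mathcal U_r=\operatorname{Dist}(G_r)$ be the hyperalgebra of its $r$-th Frobenius kernel.

**Previous results.** For $G=\mathrm{SL}_2$ and $r=1$, Seligman [S] wrote down a complete set of orthogonal primitive idempotents. Yoshii [Y1, Proposition 5.5 and Theorem 5.8] did this for $\mathrm{SL}_2$ and all $r$. He also identified the resulting projective modules, both for $\mathcal U_r$ and for the larger algebras $\mathcal U_{r,r'}$.

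His later papers [Y2, Y3, Y4] describe projective modules and the radical, again for $\mathrm{SL}_2$. The paper [Y5] extends one ingredient, a vector space factorization of $\mathcal U_r$, to general $G$. The lack of an explicit decomposition for other groups is pointed out in the introduction of [Y1]. I know of no earlier one for a simple group of rank at least two.

**New results.**

- Theorem A gives a formula for primitive idempotents and matrix units for all $G,p,r$. It identifies the projective modules and gives generators of the radical.
- Theorem B builds such systems for all $r$, compatibly with $\mathcal U_r\subset\mathcal U_{r+1}$, from data for $r=1$ alone.
- Theorem C evaluates these data for $\mathrm{SL}_3$ in every characteristic.
- Theorem D gives a second construction for all $G,p,r$. It uses only ring operations on PBW monomials and requires no information about simple modules.

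For $\mathrm{SL}_2$ we recover exactly Yoshii's idempotents. The method is different from his. A direct extension of his inductive step would imply the open Humphreys–Verma conjecture (Remark 8).

**Scope.** In general type, the coefficients in Theorems A and B are entries of inverses of specified Shapovalov matrices. I do not claim product formulas for them beyond types $A_1$ and $A_2$, nor a new formula for the characters of simple modules. As in [Y1], the idempotents are given as polynomial expressions, not expanded in the PBW basis.

**Sources of the ideas.** The element $P$ below is a modular substitute for the extremal projector of Asherova, Smirnov and Tolstoy [AST]. For its relation to contravariant forms in characteristic zero, see [Mu]. The use of a linear splitting of Frobenius follows [GK, Y1]. Lifting idempotents by $p$-th powers is classical.

## 2. Notation and statements

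### 2.1. Standard facts

The facts in this subsection are in [J, II.1, II.3, II.8.17 and II.9].

Let $\Lambda$ be the weight lattice and $\alpha_1,\dots,\alpha_\ell$ the simple roots. Put
$$\Lambda_r=\{\lambda\in\Lambda:0\le\langle\lambda,\alpha_i^\vee\rangle<p^r\text{ for all }i\}.$$
Fix an ordering $\beta_1,\dots,\beta_N$ of the positive roots and a Chevalley basis $X_\beta,Y_\beta,H_i$. Let $\tau$ be the anti-automorphism of $\mathcal U=\operatorname{Dist}(G)$ that exchanges $X_\beta^{(n)}$ and $Y_\beta^{(n)}$. For $\mathbf c\in\mathbb Z_{\ge0}^N$ put
$$Y^{(\mathbf c)}=Y_{\beta_1}^{(c_1)}\cdots Y_{\beta_N}^{(c_N)},\qquad X^{(\mathbf c)}=\tau(Y^{(\mathbf c)}),\qquad |\mathbf c|=\sum c_s\beta_s .$$

The monomials $Y^{(\mathbf c)}\prod_i\binom{H_i}{n_i}X^{(\mathbf d)}$ form a basis of $\mathcal U$. Those with all exponents less than $p^r$ form a basis of $\mathcal U_r=\mathcal U_r^-\mathcal U_r^0\mathcal U_r^+$. These algebras are defined over $\mathbb F_p$ and graded by the root lattice. Elements of degree $0$ commute with the toral part $\mathcal U^0$.

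For $\xi\in\Lambda/p^r\Lambda$ put
$$\mu_\xi=\mu^{(r)}_\xi=\prod_{i=1}^\ell\binom{H_i-\langle\xi,\alpha_i^\vee\rangle-1}{p^r-1}.$$
These are orthogonal idempotents with sum $1$, and they form a basis of $\mathcal U_r^0$. On a $G$-module, $\mu_\xi$ projects onto the weight spaces of weights congruent to $\xi$ modulo $p^r\Lambda$.

The simple $\mathcal U_r$-modules are the simple $G$-modules $L(\lambda)=\mathcal U_r^-v_\lambda$ with $\lambda\in\Lambda_r$. We write $Q_r(\lambda)$ for their projective covers and put
$$\mathbb L_r=\bigoplus_{\lambda\in\Lambda_r}L(\lambda).$$
Each $L(\lambda)$ has a nondegenerate symmetric form with $\langle v_\lambda,v_\lambda\rangle=1$ and $\langle uv,v'\rangle=\langle v,\tau(u)v'\rangle$. Distinct weight spaces are orthogonal. Steinberg's theorem gives $L(\lambda+p^r\nu)\cong L(\lambda)\otimes L(\nu)^{[r]}$ for $\lambda\in\Lambda_r$ and dominant $\nu$.

For $r'\ge r$ let $\mathcal U_{r,r'}=\mathcal U_r^-\mathcal U_{r'}^0\mathcal U_r^+$. For $\lambda\in\Lambda_r$ and $\eta\in\Lambda$, let $\widetilde Q_r(\lambda+p^r\eta)$ be the projective cover of the simple $\mathcal U_{r,r'}$-module $L(\lambda)\otimes k_{p^r\eta}$.

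### 2.2. Dual systems

A **dual system of level $r$** consists of homogeneous elements $y_i^\lambda\in\mathcal U_r^-$ and $x_i^\lambda\in\mathcal U_r^+$, of degrees $-\gamma_i$ and $\gamma_i$, indexed by $\lambda\in\Lambda_r$ and $i\in I(\lambda)$. We require:

1. the vectors $b_i^\lambda=y_i^\lambda v_\lambda$ form a basis of $L(\lambda)$;
2. $x_i^\lambda y_j^\lambda v_\lambda=\delta_{ij}v_\lambda$ whenever $\gamma_i=\gamma_j$;
3. there is an index $0\in I(\lambda)$ with $y_0^\lambda=x_0^\lambda=1$.

There is a standard dual system, defined over $\mathbb F_p$. For $\mathbf c,\mathbf d\in\{0,\dots,p^r-1\}^N$, let $g_\lambda(\mathbf d,\mathbf c)$ be the value at $\lambda$ of the $\mathcal U^0$-term in the PBW expansion of $X^{(\mathbf d)}Y^{(\mathbf c)}$. This is the Shapovalov matrix. Let $I(\lambda)$ index the columns that are not combinations of lexicographically earlier columns. Set
$$y^\lambda_{\mathbf c}=Y^{(\mathbf c)},\qquad x^\lambda_{\mathbf c}=\sum_{\mathbf d\in I(\lambda)}\big(g_\lambda|_{I(\lambda)\times I(\lambda)}\big)^{-1}_{\mathbf c\mathbf d}\,X^{(\mathbf d)}\qquad(\mathbf c\in I(\lambda)).$$

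To see that this works, note that $g_\lambda$ is the Gram matrix of the spanning family $Y^{(\mathbf c)}v_\lambda$ for a nondegenerate form. So its columns satisfy exactly the same linear relations as these vectors. Hence $I(\lambda)$ indexes a basis of $L(\lambda)$, and the displayed submatrix is invertible.

### 2.3. The theorems

Suppose bases $(b_i^\lambda)$ of the simple modules of a finite-dimensional algebra are given. A **system of matrix units** for these bases is a family $E_{ij}^\lambda$ in the algebra satisfying
$$E^\lambda_{ij}E^\nu_{lm}=\delta_{\lambda\nu}\delta_{jl}E^\lambda_{im},\qquad \sum_{\lambda,i}E_{ii}^\lambda=1,\qquad E_{ij}^\lambda b_l^\nu=\delta_{\lambda\nu}\delta_{jl}b_i^\lambda .$$
Its span is a semisimple subalgebra complementary to the radical.

Fix a dual system of level $r$, and define
$$P=\sum_{n\ge0}(-1)^n\sum\ y^{\lambda_1}_{i_1}\mu_{\lambda_1}\cdots y^{\lambda_n}_{i_n}\mu_{\lambda_n}\;x^{\lambda_n}_{i_n}\cdots x^{\lambda_1}_{i_1}. \tag{1}$$
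The inner sum runs over all $\lambda_s\in\Lambda_r$ and $i_s\in I(\lambda_s)\setminus\{0\}$. The term $n=0$ is $1$. The sum is finite, because $\mathcal U_r^+$ vanishes in heights greater than $(p^r-1)\sum_{\beta>0}\operatorname{ht}\beta$.

With $M=\dim\mathcal U_r=p^{r\dim G}$, put
$$P_\lambda=\mu_\lambda P,\qquad e_\lambda=P_\lambda^{\,M},\qquad w=\sum_{\lambda,i}y_i^\lambda e_\lambda x_i^\lambda,\qquad E^\lambda_{ij}=y_i^\lambda\,e_\lambda\,x_j^\lambda\,w^{M-1}. \tag{2}$$

**Theorem A.** *For all $G$, $p$ and $r\ge1$, the following hold.*

1. *The $E_{ij}^\lambda$ form a system of matrix units in $\mathcal U_r$. The $E_{ii}^\lambda$ are pairwise orthogonal primitive idempotents of degree $0$ with sum $1$, and*
$$\mathcal U_rE_{ii}^\lambda\cong\mathcal U_re_\lambda\cong Q_r(\lambda).$$
2. *For $r'\ge r$, the elements*
$$E_{ii}^\lambda\,\mu^{(r')}_{\lambda-\gamma_i+p^r\eta}\qquad(\lambda\in\Lambda_r,\ i\in I(\lambda),\ \eta\in\Lambda/p^{r'-r}\Lambda)$$
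*are pairwise orthogonal primitive idempotents of $\mathcal U_{r,r'}$ with sum $1$. The displayed element generates a module isomorphic to $\widetilde Q_r(\lambda+p^r\eta)$.*
3. *The radical of $\mathcal U_r$ is generated, as a two-sided ideal, by the $2rN$ elements*
$$X_\beta^{(p^s)}P,\qquad PY_\beta^{(p^s)}\qquad(\beta>0,\ 0\le s<r).$$

For $\mathrm{SL}_2$, part 3 gives $2r$ generators for every $p$. The generating sets in [Y4] have $2r$ elements for odd $p$ and $2(2^r-1)$ elements for $p=2$.

Next we pass from level $1$ to all levels. Let $\varphi:\mathcal U\to\mathcal U$ be the linear map that multiplies all exponents $\mathbf c,n_i,\mathbf d$ of a PBW monomial by $p$. Fix a dual system of level $1$, with its elements $P_\nu\in\mathcal U_1$.

For $\lambda=\sum_{s<r}p^s\lambda_s$ with $\lambda_s\in\Lambda_1$, the module $L(\lambda)$ has the basis
$$b_{\mathbf i}^\lambda=b^{\lambda_0}_{i_0}\otimes\dots\otimes b^{\lambda_{r-1}}_{i_{r-1}},\qquad \mathbf i\in I(\lambda_0)\times\dots\times I(\lambda_{r-1}).$$
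The vector $b^\lambda_{\mathbf i}$ has weight $\lambda-\gamma_{\mathbf i}$, where $\gamma_{\mathbf i}=\sum p^s\gamma_{i_s}$.

Start with the single element $1\in\mathcal U_0=k$. Given the elements $E^\lambda_{\mathbf{ij}}\in\mathcal U_r$, put $M=\dim\mathcal U_{r+1}$ and define, for $\lambda\in\Lambda_r$ and $\nu\in\Lambda_1$,
$$Z_\lambda(z)=E^\lambda_{\mathbf{00}}\,\varphi^r(z)\,E^\lambda_{\mathbf{00}},\qquad T^{\lambda,\nu}_{ij}=Z_\lambda(y_i^\nu)\,Z_\lambda(P_\nu)^M\,Z_\lambda(x_j^\nu),\qquad w_\lambda=\sum_{\nu,i}T_{ii}^{\lambda,\nu},$$
$$E^{\lambda+p^r\nu}_{(\mathbf i,i),(\mathbf j,j)}=E^\lambda_{\mathbf{i0}}\;T^{\lambda,\nu}_{ij}\,w_\lambda^{M-1}\;E^\lambda_{\mathbf{0j}}. \tag{3}$$

**Theorem B.** *For every $r$, the elements defined by (3) form a system of matrix units in $\mathcal U_r$ for the bases $(b^\lambda_{\mathbf i})$. Its diagonal elements have the properties in Theorem A(1) and (2). Moreover,*
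$$E^\lambda_{\mathbf{ij}}=\sum_{\nu\in\Lambda_1}\sum_{i\in I(\nu)}E^{\lambda+p^r\nu}_{(\mathbf i,i),(\mathbf j,i)} .$$

Now let $G=\mathrm{SL}_3$. Let $Y_1,Y_2$ be the negative simple root vectors, and put $Y_3=[Y_2,Y_1]$. Let $\sigma$ be the diagram automorphism, which exchanges $Y_1$ and $Y_2$ and sends $Y_3$ to $-Y_3$.

Write $\lambda=(a,b)$ in fundamental weights, with $0\le a,b<p$. For $m,n\ge0$ put
$$i_0=\max(0,m-a),\qquad j_0=\max(0,n-b),\qquad A=b+j_0-i_0,\qquad B=a+i_0-j_0 .$$
For $j_0\le j\le\min(m,n,a)$ define
$$\kappa_j=\binom aj\binom{a+i_0-j}{m-j}\binom{b-n+j}{j-j_0}^{-1},$$
$$\bar u_j=\sum_{h=\max(i_0,j_0)}^{\min(m,n,p-1)}\ \sum_{c=j_0}^{j}(-1)^{h-c}\binom{m-c}{j-c}\binom hc\,Y_2^{(n-h)}Y_3^{(h)}Y_1^{(m-h)} .$$
Each binomial coefficient in $\kappa_j$ is a positive integer that either equals $1$ or has upper entry less than $p$. So $\kappa_j\in\mathbb F_p^\times$. For $0\le l\le\min(m,n,a)-j_0$ put
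$$y^{a,b}_{m,n,l}=\sum_{s=0}^l(-1)^{l-s}\binom{A+1}{l-s}\kappa_{j_0+s}^{-1}\,\bar u_{j_0+s}.$$

**Theorem C.** *Let $\overline{a+b+1}\in\{0,\dots,p-1\}$ be the remainder of $a+b+1$ modulo $p$. Let $I(a,b)$ be the set of integer triples $(m,n,l)$ with*
$$0\le l\le\min\{a,\ b,\ m,\ n,\ a+b-m,\ a+b-n,\ a+n-m,\ b+m-n,\ \overline{a+b+1}\}.$$
*Then the elements*
$$y^{a,b}_{m,n,l},\qquad x^{a,b}_{m,n,l}=(-1)^l\binom{a+b+1}{l}^{-1}\tau\sigma\big(y^{b,a}_{n,m,l}\big)\qquad\big((m,n,l)\in I(a,b)\big)$$
*form a dual system of level $1$ for $\mathrm{SL}_3$, for every $p$.*

Thus (1)–(3) give a complete set of orthogonal primitive idempotents for every Frobenius kernel of $\mathrm{SL}_3$, with no matrix left to invert.

Finally, let $G$ be arbitrary again. List as $z_1,\dots,z_K$ all monomials
$$Y^{(\mathbf c)}\mu_\lambda X^{(\mathbf d)}\qquad\big(\lambda\in\Lambda_r,\ \ \mathbf c,\mathbf d\in\{0,\dots,p^r-1\}^N,\ \ |\mathbf c|=|\mathbf d|\big).$$
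Order them so that $\operatorname{ht}|\mathbf c|$ weakly decreases and monomials with the same pair $(\lambda,\mathbf c)$ are consecutive. With $M=\dim\mathcal U_r$, put
$$f_0=1,\qquad \varepsilon_t=(f_{t-1}z_tf_{t-1})^{(p-1)M},\qquad f_t=f_{t-1}-\varepsilon_t .$$

**Theorem D.** *The nonzero $\varepsilon_t$ are pairwise orthogonal primitive idempotents of $\mathcal U_r$ with sum $1$. If $z_t=Y^{(\mathbf c)}\mu_\lambda X^{(\mathbf d)}$ and $\varepsilon_t\neq0$, then $\mathcal U_r\varepsilon_t\cong Q_r(\lambda)$.*

## 3. Two lifting lemmas

Let $R$ be a finite-dimensional $k$-algebra with simple modules $L_\nu$ and projective covers $Q_\nu$. Put $\mathbb L=\bigoplus L_\nu$. Then $\operatorname{rad}R$ is the annihilator of $\mathbb L$. For an idempotent $f$ we have
$$Rf\cong\bigoplus_\nu Q_\nu^{\oplus\dim fL_\nu}, \tag{4}$$
because $\operatorname{Hom}_R(Rf,L_\nu)=fL_\nu$. The analogous statement holds for right modules.

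Let $M\ge\dim R$ be a power of $p$. Then every nilpotent element of $R$ has $M$-th power zero.

**Lemma 1.** *If $t\in R$ acts on $\mathbb L$ as an idempotent, then $t^M$ is an idempotent with the same action. If this action has rank one and image in $L_\nu$, then $t^M$ is primitive and $Rt^M\cong Q_\nu$.*

*Proof.* Since $t^2-t\in\operatorname{rad}R$, we have $0=(t^2-t)^M=t^{2M}-t^M$. The rest follows from (4). ∎

**Lemma 2.** *Let $(b_i^\nu)$ be a basis of $L_\nu$. Suppose $t_\nu\in R$ acts on $\mathbb L$ as a rank-one idempotent with image in $L_\nu$. Suppose also that $y_i^\nu,x_i^\nu\in R$ satisfy*
$$y_i^\nu t_\nu x_j^\nu\,b_l^\eta=\delta_{\nu\eta}\delta_{jl}b_i^\nu .$$
*Put $f_\nu=t_\nu^M$ and $w=\sum_{\nu,i}y_i^\nu f_\nu x_i^\nu$. Then the elements $y_i^\nu f_\nu x_j^\nu w^{M-1}$ form a system of matrix units.*

*Proof.* The element $w$ acts as $1$ on $\mathbb L$. Hence $w^M-1=(w-1)^M=0$, and the proposed elements act on $\mathbb L$ as required. Put
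$$u_i^\nu=y_i^\nu f_\nu,\qquad v_i^\nu=f_\nu x_i^\nu w^{M-1}.$$
Then $\sum u_i^\nu v_i^\nu=w^M=1$. So the linear maps
$$S:R\to\bigoplus_{\nu,i}f_\nu R,\quad z\mapsto(v_i^\nu z),\qquad\qquad S':\bigoplus_{\nu,i}f_\nu R\to R,\quad(z_i^\nu)\mapsto\sum u_i^\nu z_i^\nu$$
satisfy $S'S=\mathrm{id}$.

By the right-module version of (4), $f_\nu R$ is the projective cover of $L_\nu^*$, and it occurs $\dim L_\nu$ times in $R$. The two spaces therefore have the same dimension, and so $SS'=\mathrm{id}$.

Apply $SS'$ to the tuple with $f_\eta$ in position $(\eta,l)$ and zeros elsewhere. This gives $v_j^\nu u_l^\eta=\delta_{\nu\eta}\delta_{jl}f_\nu$. Consequently
$$(u_i^\nu v_j^\nu)(u_l^\eta v_m^\eta)=\delta_{\nu\eta}\delta_{jl}\,u_i^\nu v_m^\nu .\qquad∎$$

## 4. Proof of Theorem A

Let $\pi_\lambda\in\operatorname{End}(\mathbb L_r)$ be the projection onto $kv_\lambda$ that kills the other weight spaces of $L(\lambda)$ and the other summands of $\mathbb L_r$. Put $\pi=\sum_\lambda\pi_\lambda$.

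**Proposition 3.** *In $\mathcal U_r$ we have*
$$\sum_{\lambda\in\Lambda_r}\sum_{i\in I(\lambda)}y_i^\lambda P_\lambda x_i^\lambda=1. \tag{5}$$
*On $\mathbb L_r$, the element $P$ acts as $\pi$ and $P_\lambda$ acts as $\pi_\lambda$.*

*Proof.* Consider the operator
$$\Theta(z)=\sum_\lambda\sum_{i\ne0}y_i^\lambda\mu_\lambda\,z\,x_i^\lambda .$$
It acts on both $\mathcal U_r$ and $\operatorname{End}(\mathbb L_r)$, compatibly with the representation map. It is nilpotent on both spaces, because sufficiently long products of the $x_i^\lambda$ with $i\neq0$ vanish. Formula (1) says that
$$P=\sum_n(-\Theta)^n(1)=(1+\Theta)^{-1}(1).$$
Since $\sum_\lambda P_\lambda=P$, the equation $P+\Theta(P)=1$ is exactly (5).

The weights in $\Lambda_r$ are distinct modulo $p^r\Lambda$, so $\mu_\lambda\pi=\pi_\lambda$. We also have
$$y_i^\lambda\pi_\lambda x_j^\lambda\,b_l^\nu=\delta_{\lambda\nu}\delta_{jl}b_i^\lambda . \tag{6}$$
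Indeed, $\pi_\lambda$ kills $x_j^\lambda b_l^\nu$ unless $\nu=\lambda$ and $\gamma_j=\gamma_l$. In that case condition 2 for a dual system applies.

Summing (6) over $i=j$ and over $\lambda$ gives $\pi+\Theta(\pi)=1$. Since $1+\Theta$ is invertible on $\operatorname{End}(\mathbb L_r)$, the image of $P$ is $\pi$. Hence the image of $P_\lambda$ is $\pi_\lambda$. ∎

**Proof of A(1).** By Proposition 3 and (6), Lemma 2 applies with $t_\lambda=P_\lambda$. The idempotents $e_\lambda$ and $E_{ii}^\lambda$ have rank one on $L(\lambda)$ and vanish on all other simple modules. By (4), each is primitive and generates $Q_r(\lambda)$. Since $P$ and $w$ have degree $0$, the element $E_{ij}^\lambda$ has degree $\gamma_j-\gamma_i$. ∎

Part (2) follows from the next lemma, applied to $E=E_{ii}^\lambda$ and $\xi=\lambda-\gamma_i$.

**Lemma 4.** *Let $E\in\mathcal U_r$ be a primitive idempotent of degree $0$ that fixes a nonzero vector $b\in L(\lambda)$ of weight $\xi$. Then the elements $E\mu^{(r')}_{\xi+p^r\eta}$, for $\eta\in\Lambda/p^{r'-r}\Lambda$, are orthogonal primitive idempotents of $\mathcal U_{r,r'}$ with sum $E$. They generate the modules $\widetilde Q_r(\lambda+p^r\eta)$.*

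*Proof.* The element $E$ commutes with $\mathcal U^0$. It is primitive and $E\mu_\xi^{(r)}b=b\neq0$. Therefore
$$E=E\mu_\xi^{(r)}=\sum_\eta E\mu^{(r')}_{\xi+p^r\eta},$$
and the summands are orthogonal idempotents.

Put $\mu'=\mu^{(r')}_{\xi+p^r\eta}$. Right multiplication by $\mu'$ is an isomorphism of $\mathcal U_r$-modules $\mathcal U_r\mu_\xi^{(r)}\to\mathcal U_{r,r'}\mu'$, since it takes the basis $Y^{(\mathbf c)}X^{(\mathbf d)}\mu^{(r)}_\xi$ to the basis $Y^{(\mathbf c)}X^{(\mathbf d)}\mu'$. It maps $\mathcal U_rE$ onto $\mathcal U_{r,r'}E\mu'$.

So the projective module $\mathcal U_{r,r'}E\mu'$ is indecomposable. It maps onto $L(\lambda)\otimes k_{p^r\eta}$, because $E\mu'$ fixes $b\otimes1$. ∎

**Proof of A(3).** Let $\mathfrak a$ be the ideal generated by the listed elements. They annihilate $\mathbb L_r$ by Proposition 3, so $\mathfrak a\subseteq\operatorname{rad}\mathcal U_r$.

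Now work in $\mathcal U_r/\mathfrak a$. For $0<n<p^r$, the element $X_\beta^{(n)}$ is a scalar multiple of a nonempty product of elements $X_\beta^{(p^s)}$ with $s<r$. The same holds for $Y_\beta^{(n)}$. Thus $X^{(\mathbf d)}P=0=PY^{(\mathbf c)}$ whenever $\mathbf c,\mathbf d\ne0$.

Every term of (1) with $n>0$ ends in an element of $\mathcal U_r^+$ of positive height, so $P^2=P$. Checking on the basis $Y^{(\mathbf c)}\mu_\xi X^{(\mathbf d)}$ now gives
$$P_\lambda\,\mathcal U_r\,P_\nu\subseteq\delta_{\lambda\nu}\,kP_\lambda .$$
Multiply an arbitrary element on both sides by (5). It follows that $\mathcal U_r/\mathfrak a$ is spanned by the elements $y_i^\lambda P_\lambda x_j^\lambda$. Hence
$$\dim\mathcal U_r/\mathfrak a\le\sum_\lambda(\dim L(\lambda))^2=\dim\mathcal U_r/\operatorname{rad}\mathcal U_r,$$
and so $\mathfrak a=\operatorname{rad}\mathcal U_r$. ∎

## 5. Proof of Theorem B

The map $\varphi$ is not multiplicative. The following weaker property is enough.

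**Lemma 5.** *Let $\lambda\in\Lambda_r$, let $V$ be a $G$-module, and let $v\in V$ and $z\in\mathcal U$. In $L(\lambda)\otimes V^{[r]}$ we have*
$$(\pi_\lambda\otimes1)\,\varphi^r(z)\,(v_\lambda\otimes v)=v_\lambda\otimes zv,$$
*where $zv$ is computed in the untwisted module $V$.*

*Proof.* Put $q=p^r$. We may assume that $z$ is a PBW monomial, and we apply its factors from right to left.

Since $v_\lambda$ is a highest weight vector, the coproduct formula gives
$$X_\beta^{(qn)}(v_\lambda\otimes v)=v_\lambda\otimes X_\beta^{(n)}v .$$
For $0\le c<q$ and $d\in\mathbb Z$, the congruence $(1+x)^{c+qd}\equiv(1+x)^c(1+x^q)^d$ gives $\binom{c+qd}{qn}\equiv\binom dn\pmod p$. Hence
$$\tbinom{H_i}{qn}(v_\lambda\otimes v)=v_\lambda\otimes\tbinom{H_i}{n}v .$$
Finally, let $L'$ be the sum of the weight spaces of $L(\lambda)$ other than $kv_\lambda$. The subspace $L'\otimes V^{[r]}$ is stable under $\mathcal U^-$ and is killed by $\pi_\lambda\otimes1$. Modulo this subspace,
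$$Y_\beta^{(qn)}(v_\lambda\otimes v)\equiv v_\lambda\otimes Y_\beta^{(n)}v .$$
These three formulas prove the lemma. ∎

We prove by induction on $r$ that the $E^\lambda_{\mathbf{ij}}$ form a system of matrix units and have degrees $\gamma_{\mathbf j}-\gamma_{\mathbf i}$. The case $r=0$ is trivial.

Assume the claim for $r$. Fix $\lambda\in\Lambda_r$, and put $e=E^\lambda_{\mathbf{00}}$ and $R=e\,\mathcal U_{r+1}e$. The simple $\mathcal U_{r+1}$-modules are $L(\lambda')\otimes L(\nu)^{[r]}$ with $\lambda'\in\Lambda_r$ and $\nu\in\Lambda_1$. The subalgebra $\mathcal U_r$ acts on them through the first factor. So $e$ acts as $0$ if $\lambda'\ne\lambda$, and as $\pi_\lambda\otimes1$ if $\lambda'=\lambda$.

The simple modules of the corner algebra $R$ are the nonzero spaces $eL$ with $L$ simple. They are therefore the spaces $v_\lambda\otimes L(\nu)$ with $\nu\in\Lambda_1$. For $z\in\mathcal U_1$ we have $Z_\lambda(z)\in R$. By Lemma 5, this element acts on $v_\lambda\otimes L(\nu)$ exactly as $z$ acts on $L(\nu)$.

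By Proposition 3 and (6) at level $1$, Lemma 2 applies in $R$ to the elements $Z_\lambda(P_\nu)$, $Z_\lambda(y_i^\nu)$ and $Z_\lambda(x_i^\nu)$. Hence the elements
$$F^{\lambda,\nu}_{ij}=T^{\lambda,\nu}_{ij}w_\lambda^{M-1}$$
form a system of matrix units in $R$. In particular $\sum_{\nu,i}F_{ii}^{\lambda,\nu}=e$. The degree of $F^{\lambda,\nu}_{ij}$ is $p^r(\gamma_j-\gamma_i)$.

The elements (3) are $E^\lambda_{\mathbf{i0}}F^{\lambda,\nu}_{ij}E^\lambda_{\mathbf{0j}}$. They multiply as matrix units because
$$E^\lambda_{\mathbf{0j}}E^{\lambda'}_{\mathbf{l0}}=\delta_{\lambda\lambda'}\delta_{\mathbf{jl}}\,e .$$
They have the required degrees and the required action on the vectors $b^{\lambda'}_{\mathbf l}\otimes b^{\nu'}_l$. Moreover,
$$\sum_{\nu,i}E^\lambda_{\mathbf{i0}}F^{\lambda,\nu}_{ii}E^\lambda_{\mathbf{0j}}=E^\lambda_{\mathbf{i0}}\,e\,E^\lambda_{\mathbf{0j}}=E^\lambda_{\mathbf{ij}} .$$
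This is the asserted compatibility. It also shows that the diagonal elements sum to $1$, which completes the induction. The remaining assertions follow from (4) and Lemma 4. ∎

## 6. Proof of Theorem C

We need one binomial identity.

**Lemma 6.** *As formal power series in $z$ and $z'$,*
$$\sum_{s,t\ge0}\binom{A+s-t}{s}\binom{B+t-s}{t}z^sz'^t=\frac{(1-zz')^{A+B+1}}{(1-z)^{A+1}(1-z')^{B+1}} .$$

*Proof.* The coefficients are polynomials in $A$ and $B$, so we may treat $A$ and $B$ as indeterminates. Write $(x)_l$ for the rising factorial. The coefficient of $z^sz'^t$ on the right is
$$\sum_l(-1)^l\binom{A+B+1}{l}\binom{A+s-l}{s-l}\binom{B+t-l}{t-l},$$
which equals
$$\binom{A+s}{s}\binom{B+t}{t}\sum_l\frac{(-A-B-1)_l(-t)_l(-s)_l}{l!\,(-A-s)_l(-B-t)_l}.$$
The Pfaff–Saalschütz formula [AAR, Theorem 2.2.6] states that
$$\sum_l\frac{(\alpha)_l(\beta)_l(-s)_l}{l!\,(\gamma)_l(1+\alpha+\beta-\gamma-s)_l}=\frac{(\gamma-\alpha)_s(\gamma-\beta)_s}{(\gamma)_s(\gamma-\alpha-\beta)_s}.$$
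Take $\alpha=-A-B-1$, $\beta=-t$ and $\gamma=-A-s$. The coefficient becomes
$$\binom{A+s}{s}\frac{(t-A-s)_s}{(-A-s)_s}\cdot\binom{B+t}{t}\frac{(B+1-s)_s}{(B+1+t-s)_s}=\binom{A+s-t}{s}\binom{B+t-s}{t}.\qquad∎$$

Fix $\lambda=(a,b)$ and $m,n\ge0$. Put $v=v_\lambda$ and $X_i=\tau(Y_i)$. Let $W$ be the weight space of $L(\lambda)$ of weight $\lambda-m\alpha_1-n\alpha_2$. We will pair two different spanning families of $W$.

We use the following standard $\mathrm{SL}_2$ facts. If $v'$ is a highest weight vector of weight $c$ in a finite-dimensional module, then
$$Y^{(n)}v'=0\quad(n>c),\qquad X^{(n-i)}Y^{(n)}v'=\binom{c-i}{n-i}Y^{(i)}v'\quad(0\le i\le n). \tag{7}$$
They apply to $Y_1^{(j)}v$ for the root $\alpha_2$, with $c=b+j$. They also apply to $Y_2^{(i)}v$ for the root $\alpha_1$, with $c=a+i$.

**Step 1: two spanning families.** The element $Y_3$ commutes with $Y_1$ and $Y_2$. So for $0\le j\le\min(m,n)$,
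$$u_j:=Y_1^{(m-j)}Y_2^{(n)}Y_1^{(j)}=\sum_{c=0}^j\binom{m-c}{j-c}Y_1^{(m-c)}Y_3^{(c)}Y_2^{(n-c)}. \tag{8}$$
This is a unitriangular change from a PBW basis, so the vectors $u_jv$ span $W$. By (7), $u_jv=0$ if $j>a$ or $n>b+j$. Hence $W$ is spanned by
$$u_jv\qquad(j_0\le j\le\min(m,n,a)).$$
By symmetry, $W$ is also spanned by
$$u_i'v,\qquad u_i'=Y_2^{(n-i)}Y_1^{(m)}Y_2^{(i)}\qquad(i_0\le i\le\min(m,n,b)).$$
From now on $i$ and $j$ lie in these ranges.

**Step 2: passing to $\mathcal U_1^-$.** All exponents in $\bar u_j$ are less than $p$, so $\bar u_j\in\mathcal U_1^-$. We claim that $\bar u_jv=u_jv$.

The terms of (8) with $c<j_0$ kill $v$, since then $n-c>b$. In the other terms substitute
$$Y_1^{(m-c)}Y_3^{(c)}Y_2^{(n-c)}=\sum_{h=c}^{\min(m,n)}(-1)^{h-c}\binom hc Y_2^{(n-h)}Y_3^{(h)}Y_1^{(m-h)} .$$
The terms with $h<i_0$ kill $v$, since then $m-h>a$. If $h\ge p$, then $p$ divides $\binom hc$, because $c\le a<p$ and $h-c\le n-j_0\le b<p$. What remains is $\bar u_jv$.

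**Step 3: the pairing.** Divided powers of $X_2$ commute with those of $Y_1$, and likewise with the indices exchanged. Contravariance and (7) give
$$\begin{aligned}\langle u_i'v,u_jv\rangle&=\big\langle X_1^{(m-j)}Y_1^{(m)}Y_2^{(i)}v,\ X_2^{(n-i)}Y_2^{(n)}Y_1^{(j)}v\big\rangle\\&=\binom{a+i-j}{m-j}\binom{b+j-i}{n-i}\big\langle Y_1^{(j)}Y_2^{(i)}v,\ Y_2^{(i)}Y_1^{(j)}v\big\rangle\\&=\binom{a+i-j}{m-j}\binom{b+j-i}{n-i}\binom aj\binom bi .\end{aligned}$$
Put $s=j-j_0$ and $t=i-i_0$. Then $b+j-i=A+s-t$ and $a+i-j=B+t-s$. Let
$$\kappa_i'=\binom bi\binom{b+j_0-i}{n-i}\binom{a-m+i}{i-i_0}^{-1}$$
be the counterpart of $\kappa_j$ under $(a,m)\leftrightarrow(b,n)$. Writing the binomial coefficients as quotients of factorials over $\mathbb Q$, and then reducing modulo $p$, we obtain
$$\langle u_i'v,u_jv\rangle=\kappa_j\kappa_i'\binom{A+s-t}{s}\binom{B+t-s}{t}. \tag{9}$$

**Step 4: diagonalization.** Put
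$$y_l=y^{a,b}_{m,n,l}\quad(0\le l\le\min(m,n,a)-j_0),\qquad y'_{l'}=\sigma(y^{b,a}_{n,m,l'})\quad(0\le l'\le\min(m,n,b)-i_0).$$
Step 2 and its mirror image give
$$y_lv=\sum_{s\le l}(-1)^{l-s}\binom{A+1}{l-s}\frac{u_{j_0+s}v}{\kappa_{j_0+s}},\qquad y'_{l'}v=\sum_{t\le l'}(-1)^{l'-t}\binom{B+1}{l'-t}\frac{u'_{i_0+t}v}{\kappa'_{i_0+t}} .$$
These changes of family are triangular and invertible, so both new families span $W$.

By (9), $\langle y'_{l'}v,y_lv\rangle$ is the coefficient of $z^lz'^{l'}$ in the product of $(1-z)^{A+1}(1-z')^{B+1}$ with the series of Lemma 6. Since $A+B=a+b$, this gives
$$\langle y'_{l'}v,\,y_lv\rangle=\delta_{ll'}(-1)^l\binom{a+b+1}{l}. \tag{10}$$

The form on $W$ is nondegenerate, so $\dim W$ is the number of nonzero diagonal entries in (10). An index $l\geq 0$ lies in both ranges exactly when
$$l\le\min\{a,b,m,n,a+b-m,a+b-n,a+n-m,b+m-n\}.$$
Such an $l$ is less than $p$. By Lucas' theorem, $\binom{a+b+1}{l}\ne0$ in $k$ exactly when $l\le\overline{a+b+1}$.

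So the nonzero diagonal entries are indexed by the $l$ with $(m,n,l)\in I(a,b)$. The corresponding vectors $y_lv$ are independent by (10), and hence form a basis of $W$. Since $\tau(y'_{l'})y_lv=\langle y'_{l'}v,y_lv\rangle v$, equation (10) also gives condition 2 for a dual system. Finally, $y^{a,b}_{0,0,0}=x^{a,b}_{0,0,0}=1$. ∎

The characters of the restricted simple $\mathrm{SL}_3$-modules, which this argument recovers, are classical [Br]. What we need, and what Theorem C supplies, are the dual elements in $\mathcal U_1^\pm$.

## 7. Proof of Theorem D

The recursion carries out Gaussian elimination on all simple modules at once. Write $\mathbb L_r=\bigoplus_h\mathbb L^h$, where $\mathbb L^h$ is the sum of the weight spaces $L(\lambda)_{\lambda-\gamma}$ with $\operatorname{ht}\gamma=h$. All elements in the recursion have degree $0$ and are defined over $\mathbb F_p$.

We prove the following by induction on $t$.

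> If $z_t=Y^{(\mathbf c)}\mu_\lambda X^{(\mathbf d)}$ and $h=\operatorname{ht}|\mathbf c|$, then $f=f_{t-1}$ is an idempotent. It acts as $1$ on $\mathbb L^{h'}$ for $h'<h$, and as $0$ on $\mathbb L^{h'}$ for $h'>h$.

This holds for $t=1$, since then $h$ is maximal. Assume it for $t$. Put $u=Y^{(\mathbf c)}v_\lambda$. Let $\psi_{\mathbf d}$ be the functional $\langle Y^{(\mathbf d)}v_\lambda,-\rangle$ on $L(\lambda)$, extended by zero to $\mathbb L_r$.

The element $z_t$ kills $\mathbb L^{h'}$ for $h'<h$. On $\mathbb L^h$ it acts by $v\mapsto\psi_{\mathbf d}(v)u$, because $X^{(\mathbf d)}$ maps $\mathbb L^h$ into $\bigoplus_\nu kv_\nu$ and $\mu_\lambda$ selects the line $kv_\lambda$. Hence $fz_tf$ acts on all of $\mathbb L_r$ by
$$v\mapsto\psi_{\mathbf d}(fv)\,fu .$$
Put $\theta=\psi_{\mathbf d}(fu)\in\mathbb F_p$. There are two cases.

- If $\theta=0$, this operator has square zero. So $fz_tf$ is nilpotent and $\varepsilon_t=0$.
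- If $\theta\ne0$, then $(fz_tf)^{p-1}$ acts as the rank-one idempotent $v\mapsto\theta^{-1}\psi_{\mathbf d}(fv)fu$. By Lemma 1, $\varepsilon_t$ is a primitive idempotent with $\mathcal U_r\varepsilon_t\cong Q_r(\lambda)$. Moreover $f_tu=0$.

In both cases $\varepsilon_t\in f\,\mathcal U_rf$. Thus $\varepsilon_t$ is orthogonal to all earlier $\varepsilon_s$, and $f_t$ is an idempotent with $f_t=f_tf$. The actions of $f_t$ and $f$ differ only on $\mathbb L^h$.

Now consider the whole run of monomials with a fixed pair $(\lambda,\mathbf c)$. If $\theta\ne0$ at some step of the run, then $u$ is killed by all later $f_t$. Otherwise $f$ is constant during the run, and $\psi_{\mathbf d}(fu)=0$ for all $\mathbf d$ with $|\mathbf d|=|\mathbf c|$. Nondegeneracy of the form then gives $fu=0$.

The vectors $u$ of height $h$ span $\mathbb L^h$. So once all monomials of height $h$ have been used, the current idempotent kills $\mathbb L^h$. This completes the induction.

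It also shows that the idempotent $f_K$ kills $\mathbb L_r$. Hence $f_K=0$, that is, $\sum_t\varepsilon_t=1$. ∎

## 8. Comparison with the rank-one construction

**Remark 7 (recovering Yoshii's theorem).** For $\mathrm{SL}_2$, a dual system of level $1$ is
$$y_i^\lambda=Y^{(i)},\qquad x_i^\lambda=\binom\lambda i^{-1}X^{(i)}\qquad(0\le i\le\lambda<p).$$
The degree-zero part of $\mathcal U$ is commutative in this case [Y1, Proposition 2.4]. Two commuting primitive idempotents are either equal or orthogonal. Therefore the idempotents of Theorems A, B and D all coincide, as sets, with Yoshii's. Theorem A(2) then specializes to [Y1, Proposition 5.6 and Theorem 5.8], with a different labelling.

**Remark 8 (why a different induction is used).** Yoshii's induction rests on algebra homomorphisms $Z:\mathcal U\to e\,\mathcal Ue$, one for each of his primitive idempotents $e\in\mathcal U_1$. They satisfy $Z(1)=e$ and have the form $Z(z)=u\varphi(z)u'$ with $u,u'\in\mathcal U_1$ [Y1, Proposition 5.4]. For general $G$, the existence of such a map forces $\mathcal U_1e$ to extend to a $G$-module. The argument is a standard one for Hopf–Galois extensions; compare [MS].

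Put $\delta=(\mathrm{id}\otimes\mathrm{Fr})\Delta$. The coproduct formula on PBW monomials shows that the coinvariants of $\delta$ are $\mathcal U_1$, and that $\delta\varphi=(\varphi\otimes\mathrm{id})\Delta$. Hence $\mathcal Ue$, with right action through $Z$ and coaction $\delta$, is a Hopf module with coinvariants $\mathcal U_1e$. The fundamental theorem of Hopf modules gives $\mathcal Ue\cong\mathcal U_1e\otimes\mathcal U$. So $\mathcal Ue\otimes_{\mathcal U}k$ is a finite-dimensional $\mathcal U$-module, hence a $G$-module, whose restriction to $\mathcal U_1$ is $\mathcal U_1e$.

That every $Q_1(\lambda)$ extends to $G$ is the Humphreys–Verma conjecture, which remains open [BNPS, §4.1]. Theorem B does not depend on it, because our maps $Z_\lambda$ only need to be multiplicative in their action on simple modules.
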